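\documentclass[12pt]{article}
\usepackage[a4paper, total={17cm,25cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\PP}{\mathrm{P}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Periodic billiards within an ellipse in the Minkowski plane\\ and products of $2\times2$ matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the conditions of Adabrah, Dragovi\'c and Radnovi\'c for periodic and elliptic periodic billiard trajectories within an ellipse in the Minkowski plane.
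Each reflection is written as a conjugation of $2\times2$ matrices.
The product of $n$ conjugating matrices spans the solutions of a linear approximation problem, and the trajectory closes exactly when this product commutes with the matrix of the first segment.
Necessity and sufficiency are obtained together, for all types of caustics, without integration, Abel's theorem, or the group law on the cubic.

\medskip\noindent
\textsc{MSC2020 numbers}: \texttt{37C83, 37J35, 14H70, 41A21}
\end{abstract}

\tableofcontents

\section{Introduction}

The integrability of ellipsoidal billiards in pseudo-Euclidean spaces was investigated in \cite{KT,DR12}.
For the Minkowski plane, the main theorem of \cite{ADR} characterises the caustics of $n$-periodic trajectories by a divisor relation on a cubic, and equivalently by a Hankel determinant or a polynomial equation \cite[Theorems 3.1, 3.3, 7.1]{ADR}.
Our purpose is to prove that theorem by linear algebra.
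The same proof gives its counterpart for elliptic periodic trajectories \cite[Theorems 5.2, 5.3, 7.3]{ADR}.

Three approaches to such conditions are in use.
In \cite{ADR}, the equation of motion is integrated in elliptic coordinates, the oscillations of the coordinates are followed for each type of caustic, and Abel's theorem is applied.
Alternatively, once the caustic property is known, a trajectory is a Poncelet polygon, and one can use Cayley's theorem \cite{Cay}.
Its proofs identify the step of the polygon with an addition on a cubic, either through the diagonals \cite{Leb} or through the curve of flags \cite{GH}.
Finally, one can start from a Lax pair and linearise the motion on the Jacobian of the spectral curve \cite{MV,Ves,DR98}.

The third approach is the closest to ours.
Our Lemma \ref{lem:reflection} is a discrete Lax equation in the spirit of Moser and Veselov, written with the classical representation of reflections in a Clifford algebra.
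That the monodromy of a periodic orbit commutes with its Lax matrix is a standard idea of finite-gap theory.
The Pad\'e form of Cayley's condition goes back to Halphen \cite{Hal}; for the Pell equation in this context see \cite{BZ,RR,DR19}.
The step that we have not found in the literature is Lemma \ref{lem:product}, a comparison of degrees which takes the place of the linearisation.
The curve is needed only to restate the answer in terms of divisors.

Section \ref{sec:matrices} recalls the setting and proves these two lemmas.
In Section \ref{sec:periodic}, we deduce the main theorem.
Section \ref{sec:elliptic} treats elliptic periodic trajectories, and Section \ref{sec:polynomial} the polynomial equations.
No result of the cited papers is used.
The study of extremal polynomials in \cite[Section 8]{ADR}, which starts from those equations, is not revisited.

\section{Confocal conics, billiards and matrices}\label{sec:matrices}

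\paragraph*{Confocal conics.}
We work in $\mathbf R^2$ with the scalar product $\langle V,W\rangle=V_1W_1-V_2W_2$.
For fixed $a,b>0$, the boundary $\E=\C_0$ belongs to the confocal family
$$
\C_\lambda\ :\ \frac{\sx^2}{a-\lambda}+\frac{\sy^2}{b+\lambda}=1 .
$$
The line $u\sx+v\sy=w$ meets the interior of $\E$ when $au^2+bv^2>w^2$.
It touches $\C_\lambda$, possibly at infinity, when
\begin{equation}\label{eq:touch}
(a-\lambda)u^2+(b+\lambda)v^2=w^2 .
\end{equation}

\paragraph*{Billiards.}
At a point of $\E$ with tangent vector $W$, the velocity $V$ is reflected into
\begin{equation}\label{eq:law}
V'=2\frac{\langle V,W\rangle}{\langle W,W\rangle}W-V .
\end{equation}
This requires $\langle W,W\rangle\ne0$, and we consider only trajectories whose reflections are all defined.
Let $\ell_0,\ell_1,\dots$ be the oriented lines of a trajectory, and $P_k\in\E$ the point where $\ell_{k-1}$ is reflected into $\ell_k$.
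The trajectory is \emph{$n$-periodic} if $\ell_n=\ell_0$; the period need not be minimal.

\paragraph*{The matrix of a line.}
The matrices
$$
J_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
J_2=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
J_3=J_1J_2=\begin{pmatrix}0&1\\-1&0\end{pmatrix}
$$
anticommute, have squares $I,I,-I$, and form a basis together with $I$.
Let $x$ be a real parameter close to $0$, and put
$$
\alpha=\sqrt{a-x},\qquad \beta=\sqrt{b+x}.
$$
The line through $(\xi,\eta)$ with velocity $V$ is $u\sx+v\sy=w$, where $(u,v,w)=(V_2,-V_1,\xi V_2-\eta V_1)$.
We assign to it the matrix
$$
L=u\alpha J_1+v\beta J_2+wJ_3 .
$$
For any two lines,
\begin{equation}\label{eq:anti}
LL'+L'L=2\bigl(auu'+bvv'-ww'+x\langle V,V'\rangle\bigr)I .
\end{equation}
For the tangent to $\E$ at $P=(\xi,\eta)$, we take $W=(-\eta/b,\xi/a)$, so that $(u,v,w)=(\xi/a,\eta/b,1)$, and we denote its matrix by $T$.

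\begin{lemma}\label{lem:reflection}
If the line with matrix $L$ is reflected at $P$ into the line with matrix $L'$, then
$$
TL=L'T,\qquad \det T=-x\langle W,W\rangle .
$$
\end{lemma}

\begin{proof}
Every line through $P$ has $u\xi+v\eta-w=0$, so \eqref{eq:anti} gives $TL+LT=2x\langle V,W\rangle I$.
In particular $T^2=x\langle W,W\rangle I$, which gives $\det T$ because $\tr T=0$.
The matrix of a line through $P$ is linear in the velocity, so \eqref{eq:law} yields
$$
L'T=2\frac{\langle V,W\rangle}{\langle W,W\rangle}T^2-LT=2x\langle V,W\rangle I-LT=TL . \qedhere
$$
\end{proof}

\paragraph*{The caustic.}
Let $L_k$ be the matrix of $\ell_k$.
By \eqref{eq:anti} and Lemma \ref{lem:reflection}, $L_k^2=(h+x\langle V,V\rangle)I$ does not depend on $k$, and $h=au^2+bv^2-w^2>0$.
Unless the trajectory is light-like, this linear function has a root $\gamma\neq0$.
By \eqref{eq:touch}, all $\ell_k$ then touch the \emph{caustic} $\C_\gamma$.
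We scale the initial velocity so that $h=|\gamma|$, that is,
$$
L_k^2=\sigma^2I,\qquad \sigma=\sqrt{\varepsilon(\gamma-x)},\qquad \varepsilon=\sign\gamma .
$$
With this normalisation, $\ell_n=\ell_0$ is the same as $L_n=L_0$.

As in \cite{ADR}, the caustic is assumed \emph{non-degenerate}: $\gamma\notin\{a,-b\}$.
From now on, $u,v,w$ are the coefficients of $\ell_0$.
By \eqref{eq:touch}, \emph{at least two of $u,v,w$ are non-zero}.

\paragraph*{The product of reflections.}
Let $\A_n$ be the real span of all products of $n$ factors taken from $\alpha J_1$, $\beta J_2$, $J_3$.
These factors anticommute, and their squares span $\mathbf RI+\mathbf RxI$.
Hence $\A_n$ consists of the following matrices, where the $r_i$ are real polynomials in $x$:
\begin{align}
n=2m:&\quad r_0I+r_1\beta J_1+r_2\alpha J_2+r_3\alpha\beta J_3,
&&\deg r_0\le m,\ \ \deg r_{1,2,3}\le m-1;\label{eq:even}\\
n=2m+1:&\quad r_0\alpha\beta I+r_1\alpha J_1+r_2\beta J_2+r_3J_3,
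&&\deg r_0\le m-1,\ \ \deg r_{1,2,3}\le m.\label{eq:odd}
\end{align}
In particular, $\A_n$ is preserved by the adjugation $K\mapsto K^*=(\tr K)I-K$.

Let $T_k$ be the matrix of the tangent at $P_k$, and set $M=T_n\cdots T_1\in\A_n$.
By Lemma \ref{lem:reflection},
\begin{equation}\label{eq:M}
ML_0=L_nM,\qquad \det M=cx^n,\quad c\ne0 .
\end{equation}
We write $O(x^n)$ for anything analytic at $x=0$ which vanishes there to order at least $n$.

\begin{lemma}\label{lem:product}
There is an analytic eigenvector $\psi$ of $L_0$, with $\psi(0)\ne0$, such that
$$
\{K\in\A_n \mid K\psi=O(x^n)\}=\mathbf R M .
$$
\end{lemma}

\begin{proof}
First, $M(0)\ne0$.
Indeed, each $T_k(0)$ has rank one, so it is enough that no two neighbouring factors multiply to zero.
For $P_k=(\xi,\eta)$ and $P_{k+1}=(\xi',\eta')$, formula \eqref{eq:anti} gives
$$
\tr T_{k+1}(0)T_k(0)=2\Bigl(\frac{\xi\xi'}a+\frac{\eta\eta'}b-1\Bigr)\neq0,
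$$
since $P_{k+1}$ is not on the tangent at $P_k$.

The eigenvalues $\pm\sigma$ of $L_k$ are distinct, so near $x=0$ there is an analytic basis $\psi_k^\pm$ of eigenvectors.
By \eqref{eq:M}, $M\psi_0^\pm=t^\pm\psi_n^\pm$ with analytic $t^\pm$, and $t^+t^-$ has a zero of order $n$.
Since $M(0)\ne0$, one of $t^\pm$ does not vanish at $0$, so the other is $O(x^n)$.
Let $\psi$ be the corresponding vector $\psi_0^\pm$.
Then $M\psi=O(x^n)$.

Now let $K\in\A_n$ and $K\psi=O(x^n)$.
Let $U$ be the matrix with columns $\psi_0^\pm$, with $\psi$ placed first.
The first column of $MU$ and the second row of $(KU)^*$ are $O(x^n)$, therefore
$$
MK^*=(\det U)^{-1}(MU)(KU)^*=O(x^n).
$$
But $MK^*\in\A_{2n}$, so it has the form \eqref{eq:even} with $\deg r_0\le n$ and $\deg r_{1,2,3}<n$.
Thus $MK^*=rx^nI$ for a constant $r$.
As $MM^*=cx^nI$, we get $K=(r/c)M$.
\end{proof}

\section{Periodic trajectories}\label{sec:periodic}

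Consider the cubic
$$
\Gamma\ :\ y^2=\varepsilon(a-x)(b+x)(\gamma-x),
$$
and denote by $Q_e$ a point of $\Gamma$ over $x=e$.
The choice of $Q_0$ is immaterial, and we take the one near which $y=\alpha\beta\sigma$.
We use the expansions
$$
y=\sum B_kx^k,\qquad \frac y{\gamma-x}=\sum C_kx^k,\qquad
\frac y{a-x}=\sum D_kx^k,\qquad \frac y{b+x}=\sum E_kx^k .
$$
Throughout, $n\ge2$, a polynomial of negative degree is zero, and an empty determinant equals $1$.

\begin{theorem}\label{th:main}
For a billiard trajectory within $\E$ with non-degenerate caustic $\C_\gamma$, the following are equivalent:
\begin{itemize}
\item[(i)] the trajectory is $n$-periodic;
\item[(ii)] there are real polynomials $p$, $q$, not both zero, with $\deg p\le m$ and
\begin{align*}
p+\alpha\beta\sigma q&=O(x^n),&\deg q&\le m-2,&&\text{if } n=2m,\\
\sigma p+\alpha\beta q&=O(x^n),&\deg q&\le m-1,&&\text{if } n=2m+1;
\end{align*}
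\item[(iii)] $\det(B_{3+i+j})_{i,j=0}^{m-2}=0$ if $n=2m$, and $\det(C_{2+i+j})_{i,j=0}^{m-1}=0$ if $n=2m+1$;
\item[(iv)] $nQ_0\sim nQ_\gamma$ on $\Gamma$.
\end{itemize}
In particular, $n$-periodicity depends only on the caustic.
\end{theorem}

\begin{proof}[Proof of (i)$\Leftrightarrow$(ii)]
By \eqref{eq:M}, $L_n=L_0$ if and only if $M$ commutes with $L_0$.
Since $L_0$ is a non-scalar $2\times2$ matrix, this means that $M=FI+GL_0$ for some functions $F$, $G$.
Such a matrix multiplies $\psi$ by $F\pm G\sigma$.
So, by Lemma \ref{lem:product}, (i) holds if and only if $\A_n$ contains a non-zero matrix
$$
K=FI+GL_0=FI+uG\alpha J_1+vG\beta J_2+wGJ_3
\qquad\text{with}\qquad F\pm G\sigma=O(x^n).
$$

For $n=2m+1$, comparison with \eqref{eq:odd} shows that $K\in\A_n$ exactly when $F=\alpha\beta q$ and $G=p$, with $\deg p\le m$ and $\deg q\le m-1$.

For $n=2m$, write $F=p$ and $G=\alpha\beta q$.
By \eqref{eq:even}, $K\in\A_n$ exactly when $p$ is a polynomial of degree at most $m$, and $u(a-x)q$, $v(b+x)q$, $wq$ are polynomials of degree at most $m-1$.
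As two of $u,v,w$ are non-zero, the latter means that $q$ is a polynomial of degree at most $m-2$.

In both cases, $F\pm G\sigma=O(x^n)$ is condition (ii), up to the signs of $p$ and $q$.
\end{proof}

Conditions (iii) and (iv) are the usual restatements of (ii).
We check this in a form which also serves the next section.
For $\mu=1,\sigma,\alpha,\beta$, let $Q_\mu$ be $Q_\infty,Q_\gamma,Q_a,Q_{-b}$ respectively.
Set $\delta=0$ if $\mu=1$ and $\delta=1$ otherwise, and put
$$
\nu=\frac y\mu,\qquad d_1=\Bigl\lfloor\frac{n-\delta}2\Bigr\rfloor,\qquad d_2=\Bigl\lfloor\frac{n+\delta-3}2\Bigr\rfloor=n-2-d_1 .
$$
We say that $\PP_n(\mu)$ holds if there are real polynomials $p$, $q$, not both zero, such that
$$
\mu p+\nu q=O(x^n),\qquad \deg p\le d_1,\quad \deg q\le d_2 .
$$

\begin{lemma}\label{lem:forms}
Let $y/\mu^2=\sum H_kx^k$. Then $\PP_n(\mu)$ is equivalent to each of the conditions
$$
\det\bigl(H_{d_1-d_2+1+i+j}\bigr)_{i,j=0}^{d_2}=0,
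\qquad\qquad
nQ_0\sim(n-1)Q_\infty+Q_\mu .
$$
\end{lemma}

\begin{proof}
The condition $\PP_n(\mu)$ reads $p+qy/\mu^2=O(x^n)$.
The coefficients of $1,\dots,x^{d_1}$ determine $p$ from $q$.
Those of $x^{d_1+1},\dots,x^{n-1}$ form a square linear system for $q$, whose determinant is the stated one up to sign.
The system is real, so it makes no difference to allow complex $p$, $q$.

The divisor relation says that some non-zero function $f$, with poles bounded by $(n-1)Q_\infty+Q_\mu$, vanishes to order $n$ at $Q_0$.
It remains to see that the functions with such poles are precisely $p+qy/\mu^2$ with $\deg p\le d_1$, $\deg q\le d_2$.
The bound at the finite points means that $\mu^2f=p_1+qy$ for polynomials $p_1$, $q$, where $p_1$ vanishes at $Q_\mu$ if $\mu\ne1$.
That is, $f=p+qy/\mu^2$.
At $Q_\infty$, the two terms have poles of orders $2\deg p$ and $2\deg q+3-2\delta$, which differ in parity.
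Both are at most $n-\delta$ exactly when $\deg p\le d_1$ and $\deg q\le d_2$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th:main}]
Condition (ii) is $\PP_n(1)$ for even $n$ and $\PP_n(\sigma)$ for odd $n$.
Apply Lemma \ref{lem:forms} and the relation $2Q_\gamma\sim2Q_\infty$, given by the function $x-\gamma$.
\end{proof}

\section{Elliptic periodic trajectories}\label{sec:elliptic}

The elliptic coordinates of a point are the parameters of the two conics $\C_\lambda$ through it.
They determine the point up to the reflections $g_1$ in the $\sy$-axis, $g_2$ in the $\sx$-axis, and $g_3$ in the origin.
Thus a trajectory is \emph{$n$-elliptic periodic}, meaning $n$-periodic in these coordinates, when $\ell_n=\ell_0$ or $\ell_n=g_i\ell_0$ for some $i$.
In the latter case, the whole trajectory is symmetric under $g_i$.

The maps $g_1,g_2,g_3$ send $(u,v,w)$ to $(u,-v,-w)$, $(-u,v,-w)$, $(-u,-v,w)$ respectively, so $g_i$ acts as $L\mapsto J_iLJ_i^{-1}$.
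None of them fixes $\ell_0$, because two of $u,v,w$ are non-zero.
Hence a trajectory with $\ell_n=g_i\ell_0$ is not $n$-periodic.

\begin{theorem}\label{th:elliptic}
The equality $\ell_n=g_i\ell_0$ is equivalent to $\PP_n(\mu)$, and also to the divisor relation, given in the table:
$$
\begin{array}{|c|c|c|l|}
\hline
 & n=2m & n=2m+1 & \text{divisor relation}\\ \hline
g_1 & \mu=\beta & \mu=\alpha & nQ_0\sim(n-1)Q_\gamma+Q_a\\
g_2 & \mu=\alpha & \mu=\beta & nQ_0\sim(n-1)Q_\gamma+Q_{-b}\\
g_3 & \mu=\sigma & \mu=1 & nQ_0\sim(n-2)Q_\gamma+Q_a+Q_{-b}\\ \hline
\end{array}
$$
It is also equivalent to $\det(H_{1+j+k})_{j,k=0}^{m-1}=0$ for $n=2m$, and to $\det(H_{2+j+k})_{j,k=0}^{m-1}=0$ for $n=2m+1$, where $H=B,C,D,E$ for $\mu=1,\sigma,\alpha,\beta$ respectively.
\end{theorem}

\begin{proof}
By \eqref{eq:M}, $L_n=J_iL_0J_i^{-1}$ if and only if $J_i^{-1}M$ commutes with $L_0$.
By Lemma \ref{lem:product}, this happens if and only if $\A_n$ contains a non-zero matrix $K=J_i(FI+GL_0)$ with $F\pm G\sigma=O(x^n)$.
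The second column below lists the coefficients of $K$ in the basis $I,J_1,J_2,J_3$, up to signs.
The last two columns list the pairs $(F,G)$ for which $K$ has the form \eqref{eq:even} or \eqref{eq:odd}:
$$
\begin{array}{|c|c|c|c|}
\hline
i & \text{coefficients of } K & n=2m & n=2m+1\\ \hline
1 & (u\alpha G,\ F,\ wG,\ v\beta G) & (\beta p,\alpha q) & (\alpha p,\beta q)\\
2 & (v\beta G,\ wG,\ F,\ u\alpha G) & (\alpha p,\beta q) & (\beta p,\alpha q)\\
3 & (wG,\ v\beta G,\ u\alpha G,\ F) & (\alpha\beta q,p) & (p,\alpha\beta q)\\ \hline
\end{array}
$$
Here $p$, $q$ are polynomials, with $\deg q\le m-1$ and $\deg p\le n-m-1$.

The form of $F$ is read off directly.
For the factor $p$ or $q$ in $G$, we argue as in Theorem \ref{th:main}.
The coefficient containing $u$ allows a pole at most at $a$, the one containing $v$ at most at $-b$, and the one containing $w$ allows none.
Each of the first two gives the stated degree bound.
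Since two of $u,v,w$ are non-zero, that factor is a polynomial within the bound.

In each case, $F\pm G\sigma=O(x^n)$ is $\PP_n(\mu)$ with the stated $\mu$.
The rest follows from Lemma \ref{lem:forms}, using $2Q_a\sim2Q_{-b}\sim2Q_\gamma\sim2Q_\infty$ and $Q_a+Q_{-b}+Q_\gamma\sim3Q_\infty$.
\end{proof}

\begin{example}
For $n=2$, the conditions for $g_1,g_2,g_3$ are $E_1=0$, $D_1=0$, $C_1=0$.
They give $1/\gamma=-1/a-1/b$, $1/\gamma=1/a+1/b$ and $1/\gamma=1/a-1/b$, the values found in \cite[Section 6]{ADR}.
\end{example}

\section{Polynomial equations}\label{sec:polynomial}

Put
$$
R(s)=s\Bigl(s-\frac1a\Bigr)\Bigl(s+\frac1b\Bigr)\Bigl(s-\frac1\gamma\Bigr).
$$
For $\mu=1,\sigma,\alpha,\beta$, let $R_1$ be $1$, $s-\frac1\gamma$, $s-\frac1a$, $s+\frac1b$ respectively, multiplied by $s$ when $n-\delta$ is odd.
Let $R_2=R/R_1$.

\begin{theorem}\label{th:polynomial}
The condition $\PP_n(\mu)$ holds if and only if there are real polynomials $\tilde p$, $\tilde q$ of degrees exactly $d_1$, $d_2$ such that
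\begin{equation}\label{eq:pol}
R_1\tilde p^2-R_2\tilde q^2=\pm1 ,
\end{equation}
where the sign is necessarily that of $R_1(0)-R_2(0)$.
In particular, $n$-periodicity is equivalent to the solvability of
\begin{align*}
\tilde p_m^2-s\Bigl(s-\frac1a\Bigr)\Bigl(s+\frac1b\Bigr)\Bigl(s-\frac1\gamma\Bigr)\tilde q_{m-2}^2&=1
&&\text{for } n=2m,\\
\Bigl(s-\frac1\gamma\Bigr)\tilde p_m^2-s\Bigl(s-\frac1a\Bigr)\Bigl(s+\frac1b\Bigr)\tilde q_{m-1}^2&=-\sign\gamma
&&\text{for } n=2m+1,
\end{align*}
with the indices denoting degrees.
\end{theorem}

\begin{proof}
Let $p$, $q$ be not both zero, with $\deg p\le d_1$ and $\deg q\le d_2$.
Then
$$
N=\mu^2p^2-\nu^2q^2=(\mu p+\nu q)(\mu p-\nu q)
$$
is a polynomial of degree at most $n$.
It is non-zero, since the degrees of $\mu^2$ and $\nu^2$ differ in parity.
If the first factor is $O(x^n)$, then $N=c'x^n$ with $c'\neq0$, and the second factor does not vanish at $0$; hence $p(0)q(0)\ne0$.
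Conversely, if $N=c'x^n$ and $p(0)\neq0$, then one factor does not vanish at $0$ and the other is $O(x^n)$.

With $s=1/x$, we have $\alpha^2=ax(s-\frac1a)$, $\beta^2=bx(s+\frac1b)$ and $\sigma^2=|\gamma|x(s-\frac1\gamma)$.
So division by $|c'|x^n$ turns $N=c'x^n$ into \eqref{eq:pol}, where $\tilde p$ and $\tilde q$ are non-zero constant multiples of $s^{d_1}p(1/s)$ and $s^{d_2}q(1/s)$.
This step is reversible, and the degrees are exactly $d_1$, $d_2$ if and only if $p(0)q(0)\ne0$.
The sign is found by setting $s=0$, where exactly one of $R_1$, $R_2$ vanishes.
\end{proof}

The equation also shows which symmetries can occur with a given caustic.

\begin{corollary}\label{cor:cases}
A closed trajectory whose caustic is a hyperbola has even period.
A trajectory is $n$-elliptic periodic but not $n$-periodic exactly in the following cases:
\begin{itemize}
\item[(a)] $0<\gamma<a$, and the conditions of Theorem \ref{th:elliptic} hold for $g_2$;
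\item[(b)] $-b<\gamma<0$, and they hold for $g_1$;
\item[(c)] $\C_\gamma$ is a hyperbola, $n$ is even, and they hold for $g_3$;
\item[(d)] $\C_\gamma$ is a hyperbola, $n$ is odd, and they hold for $g_1$;
\item[(e)] $\C_\gamma$ is a hyperbola, $n$ is odd, and they hold for $g_2$.
\end{itemize}
\end{corollary}

\begin{proof}
By \eqref{eq:pol}, the polynomials $\hat p=R_1\tilde p^2+R_2\tilde q^2$ and $\hat q=2\tilde p\tilde q$ solve the Pell equation $\hat p^2-R\hat q^2=1$.
Moreover, $\hat p=\pm1$ at the roots of $R_2$ and $\hat p=\mp1$ at the roots of $R_1$.
Between the two middle roots of $R$ we have $R\ge0$, so $\hat p$ does not vanish there.
Hence these two roots belong to the same factor $R_j$.

One of the middle roots is $0$.
The other is $1/a$ if $0<\gamma<a$, it is $-1/b$ if $-b<\gamma<0$, and it is $1/\gamma$ if $\C_\gamma$ is a hyperbola.
It must not be a root of the factor $R_j$ with $R_j(0)\neq0$.
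By Theorems \ref{th:main} and \ref{th:elliptic}, the roots of that factor are:
$$
\begin{array}{|c|c|c|c|c|}
\hline
 & \ell_n=\ell_0 & \ell_n=g_1\ell_0 & \ell_n=g_2\ell_0 & \ell_n=g_3\ell_0\\ \hline
n \text{ even} & \text{none} & 1/a,\ 1/\gamma & -1/b,\ 1/\gamma & 1/a,\ -1/b\\
n \text{ odd} & 1/\gamma & 1/a & -1/b & 1/a,\ -1/b,\ 1/\gamma\\ \hline
\end{array}
$$
This excludes odd periods for hyperbolas, and every case with $\ell_n=g_i\ell_0$ other than (a)--(e).
\end{proof}

\begin{remark}
Cases (a)--(e) are those of \cite[Theorems 5.2, 5.3, 7.3]{ADR}, apart from two misprints in the arXiv version.
The two axes are interchanged in the last sentence of Theorem 5.2 there; the figures in that paper agree with Corollary \ref{cor:cases}.
The equation in Theorem 7.3(c) should be the one given by \eqref{eq:pol}:
$$
s\Bigl(s-\frac1\gamma\Bigr)\tilde p_{m-1}^2-\Bigl(s-\frac1a\Bigr)\Bigl(s+\frac1b\Bigr)\tilde q_{m-1}^2=1 .
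$$
\end{remark}

\begin{remark}
Light-like trajectories need no passage to the limit.
For them $u^2=v^2\ne0$, and we can normalise $L_k^2=I$.
Lemma \ref{lem:product} and the equivalence (i)$\Leftrightarrow$(ii) of Theorem \ref{th:main} then hold with $\sigma=1$, with the same proofs.
\end{remark}

\end{document}
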